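# Polynomial skein valued recursions: the complete ideal of the Hopf link and non-existence for knots with nontrivial Alexander polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ekholm, Longhi and Nakamura found three operators in the HOMFLYPT skein algebra of two tori that determine the partition function of the Hopf link in all colors. They asked whether polynomial operators suffice for other knots and links. We show that they do not. If a knot has nontrivial Alexander polynomial, then no nonzero element of the skein algebra of the torus annihilates its partition function. The analogous statement for the empty link in the complement holds for these knots and for all hyperbolic links.

For the Hopf link we determine the whole annihilator, which is strictly larger than the left ideal generated by the three known operators. We also prove the conjectured formula for its conormal partition function in terms of four disks and two annuli.

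## 1 Introduction

The colored HOMFLYPT polynomials of a link are the coefficients of a partition function in the skein of a union of solid tori. Geometrically, this partition function counts holomorphic curves on the link conormal [ES1]. The skein algebra of the boundary tori acts on it, and an operator that annihilates it is a recursion relation for all colors at once. For colors with a bounded number of rows, recursions always exist [GLL]. A skein valued recursion is stronger, since it does not depend on the number of rows.

Ekholm and Shende found such a recursion for the unknot [ES2]. The main theorem of Ekholm, Longhi and Nakamura [ELN, Theorem 2.1] gives three operators for the Hopf link, obtained by eliminating Reeb chords from counts of curves at infinity. In [ELN, Remark 4.3] they ask how far this extends to other links, and whether the elimination leads to polynomials or requires power series.

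In this paper we complete the Hopf link recursion and show that it has no counterpart for a large class of knots. Theorem 2.1 lists all relations for the Hopf link. Our main result, Theorem 2.2, says that a knot with nontrivial Alexander polynomial has no polynomial skein valued recursion. In particular, polynomials do not suffice already for the trefoil. Theorem 2.4 treats link complements, and Theorem 2.5 proves the formula in [ELN, Conjecture 2.3]. None of the proofs uses holomorphic curves.

## 2 Background and main results

Section 2.1 discusses earlier work, Section 2.2 fixes notation, and Section 2.3 states the results.

### 2.1 Known recursions

Besides the unknot and the Hopf link, skein valued recursions are known for basic disks and annuli [ES2, N], for the topological vertex [ELS], and for strip geometries [HS]. In [ELS] the lack of a general skein valued elimination theory is pointed out. Fibered knot complements have a skein valued flow loop formula [CEL], but the recursions obtained there are in the $U(1)$-skein. The difference module of [WZ] concerns antisymmetric colors.

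The ideals we study are HOMFLYPT versions of the orthogonal and peripheral ideals of [FGL]. We know of no earlier determination of the annihilator for the Hopf link or for a nontrivial knot.

### 2.2 Notation for skein modules

Write $\{k\}=q^k-q^{-k}$. Scalars are rational functions of $q$ and the framing variables. We use the following results of [MS, HM], in the conventions of [ELN, Section 5].

The algebra $\mathrm{Sk}(T^2)$ is the enveloping algebra of the Lie algebra $\mathfrak g$ with basis $P_{m,n}$, $(m,n)\neq(0,0)$, and bracket
$$[P_{m,n},P_{m',n'}]=\{mn'-nm'\}P_{m+m',n+n'}.\tag{2.1}$$
We call an operator *linear* if it is a scalar plus a linear combination of generators.

Let $\mathrm{Sk}_b$ be the skein of the solid torus with framing variable $b$. It is a polynomial ring in elements $p_n$, $n\ne0$, and $P_{0,n}$ acts as multiplication by $p_n$. It has a basis $W_{\lambda,\bar\mu}$, where $W_\lambda=W_{\lambda,\emptyset}$ is the Schur function in the power sums $p_1,p_2,\dots$. With $C_\lambda(x)=\sum_{(i,j)\in\lambda}x^{j-i}$, we have
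$$P_{m,0}W_{\lambda,\bar\mu}=\Big(\frac{b^m-b^{-m}}{\{m\}}+\{m\}\big(b^mC_\lambda(q^{2m})-b^{-m}C_\mu(q^{-2m})\big)\Big)W_{\lambda,\bar\mu}.\tag{2.2}$$
We put $P_{0,0}=(b-b^{-1})/\{1\}$ and complete $\mathrm{Sk}_b$ with respect to $\deg p_n=n$.

Let $H$ denote unreduced colored HOMFLYPT polynomials in framing zero. For a knot $K$ and for the negative Hopf link $\Gamma$, set
$$Z_K=\sum_\lambda a^{|\lambda|}H_{K;\lambda}(a,q)\,W_\lambda,\qquad Z_\Gamma=\sum_{\lambda,\mu}a^{|\lambda|+|\mu|}H_{\Gamma;\lambda,\mu}(a,q)\,W_\lambda\otimes W_\mu .$$
These lie in the completions of $\mathrm{Sk}_b$ and $\mathrm{Sk}_{a_1}\otimes\mathrm{Sk}_{a_2}$. The powers of $a$ match the normalization of the recursion in [ELN]. A superscript $(1)$ or $(2)$ shows on which factor an operator acts.

### 2.3 Main results

By (2.1), the formula
$$\vartheta(P_{m,n})=a_2^{m+2n}P^{(1)}_{m,n}-a_1^{m}a_2^{m+n}P^{(2)}_{n,m}$$
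defines an algebra homomorphism $\vartheta\colon\mathrm{Sk}(T^2)\to\mathrm{Sk}(T^2)^{\otimes2}$. In (4.3) we define explicit operators $R_{m,n}$, $mn\neq0$, that depend on two parameters $b,c$.

**Theorem 2.1.** *Let $b=a_1/a_2$ and $c=a/a_2$.*

*(a) The annihilator of $Z_\Gamma$ in $\mathrm{Sk}(T^2)^{\otimes 2}$ is the left ideal generated by $\vartheta(R_{m,n})$, $mn\ne0$. The quotient has the basis $B^{(1)}\vartheta(B'B'')$. Here $B$ runs over a PBW basis of $\mathrm{Sk}(T^2)$, $B'$ over monomials in the $P_{0,k}$, and $B''$ over monomials in the $P_{k,0}$.*

*(b) The operators $\mathsf A_1,\mathsf A_2,\mathsf A_3$ of [ELN, Theorem 2.1] are $c^2\vartheta(R_{1,1})$, $a_1a_2\vartheta(R_{-1,1})$ and $-a_1a_2\vartheta(R_{1,-1})$. Neither they nor any other family of linear operators generate the annihilator.*

Theorem 2.1 is proved in Section 4. It concerns the HOMFLYPT skein and makes no claim about generators in the worldsheet skein.

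**Theorem 2.2.** *Let $K\subset S^3$ be a knot with Alexander polynomial $\Delta_K\neq1$. If $A\in\mathrm{Sk}(T^2)$ has coefficients in $\mathbb Q(q,a,b)$ and $A\cdot Z_K=0$, then $A=0$.*

Theorem 2.2 is proved in Section 5. It says that the skein $D$-module generated by $Z_K$ is free. For alternating knots and for fibered knots the breadth of $\Delta_K$ is twice the genus. Together with [ES2], this gives the following.

**Corollary 2.3.** *An alternating or fibered knot has a nonzero polynomial skein valued recursion if and only if it is the unknot.*

For the complement filling of the Hopf link, the operators of [ELN] annihilate the empty link. This part of their theorem does not extend either.

**Theorem 2.4.** *Let $L$ be a hyperbolic link with $r\ge 1$ components, or a knot with $\Delta_L\ne1$. Then the map $\mathrm{Sk}(T^2)^{\otimes r}\to\mathrm{Sk}(S^3\setminus L)$, $A\mapsto A\cdot\emptyset$, is injective over $\mathbb Q(q,a)$.*

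Theorem 2.4 is proved in Section 6. It covers every nontrivial knot except satellites with trivial Alexander polynomial. We do not prove Theorem 2.2 for nontrivial knots with $\Delta_K=1$. That extension would imply that colored HOMFLYPT polynomials detect the unknot.

Finally, let $\kappa(\lambda)=2\sum_{(i,j)\in\lambda}(j-i)$, and let $\Theta$ multiply $W_\lambda\otimes W_\mu$ by $q^{\kappa(\lambda)+\kappa(\mu)}$. The twisted product of [ELN] is $X\star_{-1}Y=\Theta^{-1}(\Theta X\cdot\Theta Y)$. The unknot partition function $Z_U$ is a product of two disks.

**Theorem 2.5.** *The formula of [ELN, Conjecture 2.3 and Section 8.5] for the conormal filling holds:*
$$Z_\Gamma=\Big(\sum_\nu q^{-2\kappa(\nu)}W_\nu\otimes W_\nu\Big)\star_{-1}\Big[\Big(\sum_\mu(-a^2)^{|\mu|}W_\mu\otimes W_{\mu^t}\Big)\cdot(Z_U\otimes Z_U)\Big].$$

Theorem 2.5 is proved in Section 7.

## 3 The skein module of the solid torus in finite rank

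In this section we express skein operators as difference operators. Write $\langle x\rangle=x^{1/2}-x^{-1/2}$ and $\delta(t)=\prod_{i<j}\langle t_i/t_j\rangle$. Let $T_x$ be the substitution $x\mapsto q^2x$.

The *rank $N$ specialization* is $b=q^N$, $p_k=\sum_{i=1}^Nt_i^k$. It is induced by the Reshetikhin–Turaev functor for $\mathfrak{gl}_N$, and under it
$$\delta\cdot P_{m,n}f=\sum_iq^{mn}t_i^nT_{t_i}^m(\delta f).\tag{3.1}$$
Indeed, this is clear for $P_{0,\pm1}$. It holds for $P_{\pm1,0}$ because the meridians act on the representation of highest weight $\lambda$ by $\sum_iq^{\pm2\ell_i}$, where
$$\ell_i=\lambda_i+\tfrac{N+1}2-i.$$
These four elements generate $\mathfrak g$, and the operators on the right of (3.1) satisfy (2.1).

Finitely many $p_k$ are algebraically independent for large $N$. Hence an identity whose coefficients are Laurent polynomials in $b$ holds if it holds in every rank.

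The next lemma is a form of the deformed Macdonald–Ruijsenaars operators of [SV], with equal parameters. Its physical counterpart is the description of branes and anti-branes as fermions [ADKMV].

**Lemma 3.1.** *Let $b=q^{M-M'}$. Let $f(t|s)$ denote $f\in\mathrm{Sk}_b$ evaluated at $p_k=\sum_{i=1}^Mt_i^k-\sum_{j=1}^{M'}s_j^k$, and put $\mathcal C=\delta(t)\delta(s)/\prod_{i,j}\langle s_j/t_i\rangle$. Then*
$$\mathcal C\cdot(P_{m,n}f)(t|s)=\Big(\sum_iq^{mn}t_i^nT_{t_i}^m-\sum_jq^{-mn}s_j^nT_{s_j}^{-m}\Big)\big(\mathcal C f(t|s)\big).$$

*Proof.* The case $m=0$ is clear, so let $m\neq0$. In rank $N$ put $\Omega_m(w)=\prod_i\frac{q^mw-q^{-m}t_i}{w-t_i}$. Its expansions at $\infty$ and at $0$ are
$$b^m\exp\sum_{k>0}\frac{1-q^{-2mk}}kp_kw^{-k},\qquad b^{-m}\exp\sum_{k>0}\frac{1-q^{2mk}}kp_{-k}w^{k}.\tag{3.2}$$
The residue of $\Omega_m\,dw/w$ at $t_i$ is $\{m\}(T_{t_i}^m\delta)/\delta$. So (3.1) and the residue theorem give
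$$P_{m,n}f=-\frac{q^{mn}}{\{m\}}(\mathrm{Res}_0+\mathrm{Res}_\infty)\,w^{n-1}\Omega_m(w)\,f\big(p_k+(q^{2mk}-1)w^k\big)\,dw .$$
With $\Omega_m$ given by (3.2), this holds in every rank and hence for all $b$.

Now substitute the values of $b$ and $p_k$ in the lemma. The series (3.2) become the expansions of
$$\prod_i\frac{q^mw-q^{-m}t_i}{w-t_i}\prod_j\frac{w-s_j}{q^mw-q^{-m}s_j}.$$
Multiplied by $dw/w$, this has residue $\{m\}(T^m_{t_i}\mathcal C)/\mathcal C$ at $t_i$ and residue $-\{m\}(T^{-m}_{s_j}\mathcal C)/\mathcal C$ at $q^{-2m}s_j$. At these points the shifted $f$ equals $T_{t_i}^mf$ and $T_{s_j}^{-m}f$, respectively. The residue theorem gives the lemma. ∎

## 4 All recursions for the unknot and the Hopf link

We first find the annihilator for the unknot. We then obtain $Z_\Gamma$ from the unknot by taking residues.

### 4.1 The unknot

Write $Z_U^c$ for $Z_U$ with $a$ replaced by $c$. By the Cauchy identity,
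$$Z_U^c=\exp\sum_{k>0}\frac{c^{2k}-1}{k\{k\}}p_k .$$
In rank $N$ this is $\prod_i\varphi(t_i)$, where $\varphi(0)=1$ and $\varphi(q^2w)/\varphi(w)=(1-qw)/(1-c^2qw)$.

Let $d_{\mu\nu}(c)\ne0$ be the value of the unknot colored by $W_{\mu,\bar\nu}$. Let $H(\lambda;\mu,\nu)$ be the value of the positive Hopf link colored by $W_\lambda$ and $W_{\mu,\bar\nu}$, with framing variable $c$. View the first component as a meridian of the second. Then (2.2) and the Cauchy identity give
$$\sum_\lambda c^{|\lambda|}H(\lambda;\mu,\nu)W_\lambda=d_{\mu\nu}E_{\mu\nu}Z^c_U,\qquad E_{\mu\nu}=\exp\sum_{k>0}\frac{\{k\}}k\big(c^{2k}C_\mu(q^{2k})-C_\nu(q^{-2k})\big)p_k.\tag{4.1}$$

Define $M_{\mu\nu}\in \mathrm{Sk}(T^2)$ by substituting
$$p_k\mapsto\frac{c^k-c^{-k}}{\{k\}}+\frac{c^k}{b^k}\Big(P_{k,0}-\frac{b^k-b^{-k}}{\{k\}}\Big)$$
in the polynomial $W_{\mu,\bar\nu}/d_{\mu\nu}$. The $M_{\mu\nu}$ form a basis of the polynomial ring in the $P_{k,0}$. Now view the second component as a meridian of the first. By (2.2), $M_{\mu\nu}$ multiplies $W_\lambda$ by $H(\lambda;\mu,\nu)/(d_{\lambda\emptyset}d_{\mu\nu})$. Therefore
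$$M_{\mu\nu}Z_U^c=E_{\mu\nu}Z_U^c.\tag{4.2}$$

For $m\ne0$ let $r_m(w)=\varphi(q^{2m}w)/\varphi(w)$. This rational function is regular at $0$ and $\infty$ and has simple poles $w_j$, $0\le j<|m|$. Let $\mu_j$ be the hook $(j+1,1^{|m|-1-j})$.

- If $m>0$, then $w_j=c^{-2}q^{-2j-1}$, and we put $M_j=M_{\mu_j\emptyset}$ and $E_j=E_{\mu_j\emptyset}$.
- If $m<0$, then $w_j=q^{2j+1}$, and we put $M_j=M_{\emptyset\mu_j}$ and $E_j=E_{\emptyset\mu_j}$.

The contents of $\mu_j$ are $j+1-|m|,\dots,j$. In both cases it follows that the first series in (3.2) equals $b^mE_j$ at $w=w_j$. For $mn\neq0$ define
$$R_{m,n}=P_{m,n}+\frac{q^{mn}}{\{m\}}\Big[(\mathrm{Res}_0+\mathrm{Res}_\infty)\,w^{n-1}r_m\Omega_m\,dw+b^m\sum_j\big(\mathrm{Res}_{w_j}w^{n-1}r_m\,dw\big)M_j\Big].\tag{4.3}$$
Here $\Omega_m$ is expanded as in (3.2), with $P_{0,k}$ in place of $p_k$. For example,
$$\begin{aligned}c^2R_{1,1}&=P_{0,0}-P_{1,0}-bP_{0,1}+c^2P_{1,1},\\ R_{-1,1}&=P_{0,0}-P_{-1,0}-c^2b^{-1}P_{0,1}+P_{-1,1},\\ R_{1,-1}&=P_{0,0}-c^2P_{1,0}-b^{-1}P_{0,-1}+P_{1,-1}.\end{aligned}\tag{4.4}$$
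Up to normalization, the first is the operator of [ES2]. A nonlinear relation for the unknot appears in [ELN, Section 6.3.1].

**Proposition 4.1.** *The $R_{m,n}$ generate the annihilator of $Z_U^c$. The monomials $B'B''$ of Theorem 2.1 form a basis of the quotient.*

*Proof.* In rank $N$, (3.1) gives
$$P_{m,n}Z^c_U=\frac{q^{mn}}{\{m\}}Z_U^c\sum_i\mathrm{Res}_{t_i}\,w^{n-1}r_m\Omega_m\,dw.$$
The residue theorem and (4.2) then give $R_{m,n}Z_U^c=0$.

Assign weight $|m|+|n|$ to $P_{m,n}$. The remaining terms of $R_{m,n}$ have weight at most $\max(|m|,|n|)$, which is smaller. Reordering a monomial produces only shorter monomials of no larger weight. We may thus move a factor $P_{m,n}$ with $mn\ne0$ to the right and eliminate it with $R_{m,n}$. By induction on weight and then length, the $B'B''$ span the quotient by the left ideal of the $R_{m,n}$.

It remains to show that the $B'B''Z^c_U$ are linearly independent. By (4.2), a linear relation among them has the form $\sum f_{\mu\nu}E_{\mu\nu}=0$ with polynomials $f_{\mu\nu}$ in the $p_k$. The summands are generalized eigenvectors of $\partial/\partial p_1$ with the distinct eigenvalues $\{1\}(c^2C_\mu(q^2)-C_\nu(q^{-2}))$. Hence all $f_{\mu\nu}$ vanish. ∎

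### 4.2 The Hopf link as a residue

Let $b=a_1/a_2$ and $c=a/a_2$, and specialize $a_1=q^M$, $a_2=q^{M'}$. We let $\mathfrak g\oplus\mathfrak g$ act on functions of $(t,s)$ by
$$P^{(1)}_{m,n}=a_2^{-m-2n}\sum_iq^{mn}t_i^nT^m_{t_i},\qquad P^{(2)}_{n,m}=a_1^{-m}a_2^{-m-n}\sum_jq^{-mn}s_j^nT_{s_j}^{-m}.\tag{4.5}$$
Then $\vartheta(P_{m,n})$ acts by the operator in Lemma 3.1. Put
$$\mathcal Z=\mathcal C\cdot Z^c_U(t|s)=\mathcal C\prod_i\varphi(t_i)\prod_j\varphi(s_j)^{-1}.$$

**Proposition 4.2.** *Let $A\in\mathrm{Sk}(T^2)^{\otimes2}$ have coefficients in $\mathbb Q(q,a)[a_1^{\pm1},a_2^{\pm1}]$. Then $AZ_\Gamma=0$ if and only if $A\mathcal Z=0$ for all $M,M'\geq 1$.*

*Proof.* Take $q>1$ and $a$ to be algebraically independent real numbers. Then
$$\varphi(s)^{-1}=\prod_{k\ge0}\frac{1-c^2q^{-2k-1}s}{1-q^{-2k-1}s}.$$
The residue of $\varphi^{-1}ds/s$ at $q^{2k+1}$, $k\geq 0$, is a fixed nonzero constant times $\gamma_k=\prod_{e=1}^k\frac{1-c^2q^{2e}}{1-q^{2e}}$.

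Let $f$ be a finite sum of Laurent monomials times shifts of $\mathcal Z$. For $k\in\mathbb Z^{M'}$ write $|k|=\sum k_j$, and let $\mathrm{Res}_kf$ be the residue of $f\prod ds_j/s_j$ at $s_j=q^{2k_j+1}$. Define
$$\mathcal Rf=\prod_it_i^{-M'/2}\sum_k(a_1a_2)^{|k|}(\mathrm{Res}_kf)(a_2^2t)\prod_j(t_j')^{k_j-(M'-1)/2},$$
with coefficients expanded at $t=0$. The poles are at most simple, so
$$\mathrm{Res}_k(s_j^nT_{s_j}^{-m}f)=q^{n(2k_j+1)}\mathrm{Res}_{k-me_j}f.$$
It follows that $\mathcal R$ takes the operators (4.5) to the operators (3.1) in $t$ and $t'$.

We claim that $\mathcal R\mathcal Z$ is a nonzero multiple of $\delta(t)\delta(t')Z_\Gamma(t,t')$. For a partition $\nu$ with at most $M'$ rows put $k_j=\nu_j+M'-j$. The hook-content formula gives
$$a^{|\nu|}d_{\emptyset\nu}(a)=\mathrm{const}\cdot a_2^{|k|}\prod_{i<j}\{k_i-k_j\}\prod_j\gamma_{k_j},$$
with a nonzero constant independent of $\nu$. Summing contents along rows gives
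$$\frac{a^2-1}{\{1\}}-\{1\}C_\nu(q^{-2})=a_2^2\Big(\frac{c^2-1}{\{1\}}+\sum_jq^{-2k_j-1}\Big),$$
and the same holds with all variables raised to any power. Apply (4.1) with $\mu=\emptyset$ and $a$ in place of $c$. The coefficient of $W_\nu$ in the second factor of $Z_\Gamma$ is then
$$\mathrm{const}\cdot a_2^{|k|}\prod_{i<j}\{k_i-k_j\}\prod_j\gamma_{k_j}\cdot\frac{\prod_i\varphi(a_2^2t_i)}{\prod_{i,j}(1-a_2^2q^{-2k_j-1}t_i)}.$$
Since $\langle s/t\rangle^{-1}=(t/s)^{1/2}/(1-t/s)$, this expression times $\delta(t)$ is the $k$-th coefficient of $\mathcal R\mathcal Z$, up to a constant. The coefficients are antisymmetric in $k$, and the claim follows.

Thus $AZ_\Gamma=0$ if and only if $\mathcal R(A\mathcal Z)=0$ for all $M,M'$. Write $A\mathcal Z=\varrho\,\mathcal Z$ with $\varrho(t,s)$ rational. If the $k_j$ are large and distinct, then
$$\mathrm{Res}_k(A\mathcal Z)=\varrho(t,q^{2k+1})\,\mathrm{Res}_k\mathcal Z,\qquad \mathrm{Res}_k\mathcal Z\ne0.$$
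These points $q^{2k+1}$ are Zariski dense, so $\mathcal R(A\mathcal Z)=0$ forces $\varrho=0$. ∎

### 4.3 Proof of Theorem 2.1

As a vector space, $\mathfrak g\oplus\mathfrak g=\mathfrak g^{(1)}\oplus\vartheta(\mathfrak g)$. By the PBW theorem, each operator is uniquely of the form
$$A=\sum_\sigma B_\sigma^{(1)}\vartheta(A_\sigma).$$
Here the $B_\sigma$ are the ordered monomials, with the factors $P_{0,n}$ on the left. After clearing denominators, Lemma 3.1 gives
$$A\mathcal Z=\sum_\sigma B^{(1)}_\sigma\big(\mathcal C\cdot(A_\sigma Z_U^c)(t|s)\big).$$
By Propositions 4.1 and 4.2, part (a) follows if the vanishing of this sum for all $M,M'$ implies $A_\sigma Z_U^c=0$ for all $\sigma$.

Separate the sum by total degree in $(t,s)$. This gives identities
$$\sum_\sigma B^{(1)}_\sigma\big(\mathcal C\,g_\sigma(t|s)\big)=0,\tag{4.6}$$
where $g_\sigma$ is a homogeneous component of $A_\sigma Z_U^c$, and so a polynomial in the $p_n$. Suppose some $g_\sigma\ne0$. Among such $\sigma$, let $k$ be the largest number of factors $P_{m,n}$ with $m\neq0$ in $B_\sigma$. Call $\sigma$ *maximal* if this number is attained.

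For $\nu\in(\mathbb Z\setminus0)^k$ let $\beta_{\sigma,\nu}$ be the coefficient of $T_{t_1}^{\nu_1}\cdots T_{t_k}^{\nu_k}$ in $B_\sigma^{(1)}$. Only maximal $\sigma$ contribute, and their $k$ factors with $m\ne 0$ must act on different variables. So $\sum_\nu\beta_{\sigma,\nu}y^\nu$ is a nonzero scalar, times a monomial in the $p_n(t)$, times the symmetrization of $\prod_{i=1}^kt_i^{n_i}y_i^{m_i}$. These expressions are linearly independent when the $p_n(t)$ are treated as independent variables.

Multiply (4.6) by $\prod_{i\le k}\langle s_i/(q^{2\nu_i}t_i)\rangle$ and set $s_i=q^{2\nu_i}t_i$ for $i\le k$. A term survives only if it shifts each $t_i$, $i\le k$, by $T_{t_i}^{\nu_i}$, and then it shifts no other variable. The first $k$ pairs of variables cancel in $g_\sigma$. After removing a common nonzero factor we get
$$\sum_{\sigma\text{ maximal}}\beta_{\sigma,\nu}\;g_\sigma(t_{k+1},\dots,t_M\,|\,s_{k+1},\dots,s_{M'})=0\qquad\text{for all }\nu .$$
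For large $M,M'$, the variables $t_1,\dots,t_k$, the finitely many $p_n(t)$ that occur, and the arguments of the $g_\sigma$ are algebraically independent. Hence the maximal $g_\sigma$ vanish at $(a_1,a_2)=(q^M,q^{M'})$ for all large $M,M'$. They are therefore zero. This contradiction proves (a).

The formulas in (b) follow by applying $\vartheta$ to (4.4). For the last assertion, let $\mathfrak k\subset\mathfrak g\oplus\mathfrak g$ be the Lie subalgebra of elements that have $Z_\Gamma$ as an eigenvector. Suppose that linear operators generate the annihilator. By PBW, the top symbol of every annihilating operator then lies in the prime ideal of $\mathrm{Sym}(\mathfrak g\oplus\mathfrak g)$ generated by $\mathfrak k$.

By (4.3), the top symbol of $R_{1,2}$ is a nonzero multiple of $P_{0,1}^2$. Hence $\vartheta(P_{0,1})=a_2^2P^{(1)}_{0,1}-a_2P_{1,0}^{(2)}$ lies in $\mathfrak k$. Taking the coefficient of $W_\emptyset$ in the second factor shows that $p_1Z_U$ is a scalar multiple of $Z_U$. This is false. ∎

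## 5 Knots with nontrivial Alexander polynomial

In this section we prove Theorem 2.2. We pass to the planar limit, in the manner of collective field theory [JS]. There each $P_{m,n}$ acts as multiplication by a power series in infinitely many variables, and a recursion would give a relation among these series. We use a root of $\Delta_K$ to show that no such relation exists.

### 5.1 The genus expansion

Put $q=e^{\hbar/2}$, $a=q^N$ and $h_i=\hbar\ell_i$, and introduce the moments
$$u_j=\hbar\sum_{i=1}^Nh_i^j,\qquad j\ge0.\tag{5.1}$$
Then $a=e^{u_0/2}$. Let $\mathcal A=\mathbb C[[u_0,u_1,\dots]]$ be the ring of all formal series, with each $u_j$ of degree one.

For each $N$, (5.1) maps $\mathcal A[[\hbar]]$ to $\mathbb C[\ell][[\hbar]]$. The coefficient of $\hbar^d$ in the image is a polynomial in $N$ and finitely many power sums of $\ell$. These are independent as $N$ and $\ell$ vary, so an element of $\mathcal A[[\hbar]]$ is determined by its images.

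Normalize $\Delta_K(x)=\Delta_K(x^{-1})$ and $\Delta_K(1)=1$.

**Lemma 5.1.** *There is $G\in\mathcal A[[\hbar]]$ with $H_{K;\lambda}/H_{U;\lambda}=\exp(\hbar^{-2}G)$ for all $N$ and all $\lambda$ with at most $N$ rows. It is invariant under $h\mapsto-h$ and under simultaneous translation of the $h_i$. The series $G_0=G|_{\hbar=0}$ has no terms of degree below two, and its quadratic part is $-\frac{\hbar^2}2\sum_{i,j}\log\Delta_K(e^{h_i-h_j})$.*

*Proof.* We use three standard results.

1. The $\mathfrak{gl}_N$ weight system takes the Kontsevich integral to $H_{K;\lambda}$ [LM].
2. The Kontsevich integral is the exponential of a series of connected uni-trivalent diagrams. By the Duflo theorem, $H_{K;\lambda}/\dim\lambda$ is obtained by gluing an exponential of wheels to its legs and evaluating the remaining legs on $\mathrm{diag}(\ell)$, see [BGRT]. The glued series is again an exponential of connected diagrams.
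3. The terms of $H_{K;\lambda}/H_{U;\lambda}$ whose degree in $\ell$ equals their order in $\hbar$ sum to $\prod_{i<j}\Delta_K(e^{h_i-h_j})^{-1}$. This is the Melvin–Morton–Rozansky theorem for $\mathfrak{sl}_N$ [BG].

By 1 and 2, $\log(H_{K;\lambda}/H_{U;\lambda})$ is a series of connected diagrams with coefficients independent of $N$. Trees do not contribute, since the framing is zero and all legs carry the same matrix.

A diagram with $e$ legs and first Betti number $\beta\ge1$ comes with $\hbar^{e+\beta-1}$. Its weight is a signed sum over its oriented thickenings. A thickening with $r$ boundary components contributes $\prod_{k=1}^r\sum_i\ell_i^{j_k}$, where $\sum j_k=e$ and $r\le\beta+1$. The resulting term is
$$\hbar^{-2}\cdot\hbar^{\beta+1-r}\,u_{j_1}\cdots u_{j_r}.$$
This defines $G$. The terms of $G_0$ have $r=\beta+1\ge2$. If $\beta=1$ then always $r=2$, so the quadratic part of $G_0$ is given by 3.

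Translation invariance holds because legs act by commutators. Invariance under $h\mapsto-h$ holds because $X\mapsto-X^{T}$ is an automorphism of $\mathfrak{gl}_N$ that preserves the trace form. ∎

Up to a factor independent of $\lambda$, the invariant $H_{K;\lambda}$ equals
$$F(h)=\prod_{i<j}\sinh\frac{h_i-h_j}2\cdot\exp(\hbar^{-2}G)\ \in\ \mathbb C[\ell][[\hbar]].$$
It is the coefficient of $t^\ell$ in $\delta\sum_\lambda H_{K;\lambda}W_\lambda$. On coefficients, (3.1) reads
$$(P_{m,n}F)(h)=\sum_ie^{m(h_i-n\hbar/2)}F(h-n\hbar e_i).\tag{5.2}$$

### 5.2 Skein operators in the planar limit

From now on $\mathrm{Res}$ denotes the residue at $w=0$. Put $S(w)=\log\sinh(w/2)$ and
$$\nabla=\sum_jjw^{j-1}\frac{\partial}{\partial u_j},\qquad\eta_S=\sum_{j\ge0}\frac{(-1)^j}{j!}u_jS^{(j+1)}(w),\qquad\eta=\eta_S+\nabla G_0 .$$
Then $\eta$ is a series in $u$ without constant term, whose coefficients are Laurent series in $w$. For $f\in\mathbb C[x^{\pm1},y^{\pm1}]$ and $\xi\in\mathcal A$ define
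$$\pi_f=\mathrm{Res}\Big(\int_0^{\eta}f(e^w,e^{-s})\,ds\Big)dw,\qquad V_f\xi=\mathrm{Res}\,f(e^w,e^{-\eta})\,\nabla\xi\,dw.$$
Thus $\pi_f\in\mathcal A$ has no constant term, $\pi_1=u_0$, and $V_f$ is a derivation of $\mathcal A$. Since $f(e^w,1)\nabla\xi$ has no residue, *$V_f$ does not lower degree*.

**Lemma 5.2.** *Let $f=x^my^n\neq 1$. There is an operator $\mathcal P_{m,n}$ on $\mathcal A[[\hbar]]$ with $\hbar P_{m,n}(\xi F)=(\mathcal P_{m,n}\xi)F$ for all $N$. It satisfies*
$$\mathcal P_{m,n}1=\pi_f+O(\hbar),\qquad\mathcal P_{m,n}\xi=(\mathcal P_{m,n}1)\,\xi+\hbar^2V_f\xi+O(\hbar^3).$$

*Proof.* If $n=0$, the operator is multiplication by $\sum_jm^ju_j/j!=\pi_f$, and $V_f=0$.

Let $n\ne0$, and let $\tau$ be the substitution $u_j\mapsto u_j+\hbar((w-n\hbar)^j-w^j)$. At $w=h_i$ it describes the shift of $h_i$, and $\tau\xi=\xi-n\hbar^2\nabla\xi+O(\hbar^3)$. Put
$$\Psi(w)=e^{m(w-n\hbar/2)}\exp\big(\hbar^{-2}(\tau G-G)\big),\qquad\Omega(w)=\prod_i\frac{\sinh((w-h_i-n\hbar)/2)}{\sinh((w-h_i)/2)}.$$
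Note that $\Psi\in\mathcal A[[w,\hbar]]$. By (5.2),
$$\frac{\hbar P_{m,n}(\xi F)}F=\frac{-\hbar}{2\sinh(n\hbar/2)}\sum_i\mathrm{Res}_{w=h_i}\,\Omega\,\Psi\,\tau\xi\,dw .$$
The sum of residues is the coefficient of $w^{-1}$ after $\Omega$ is expanded in $\hbar$ and the $h_i$. In that expansion
$$\log\Omega=\sum_j\frac{(-1)^j}{j!}u_j\,\frac{S^{(j)}(w-n\hbar)-S^{(j)}(w)}\hbar=-n\eta_S+O(\hbar).$$
This defines $\mathcal P_{m,n}$ independently of $N$. Finally, $\Omega\Psi=e^{mw-n\eta}+O(\hbar)$ and the prefactor is $-1/n+O(\hbar)$. Both formulas follow. ∎

We record four consequences. Equip Laurent polynomials with the bracket
$$[x^my^n,x^{m'}y^{n'}]=(mn'-nm')x^{m+m'}y^{n+n'}.$$
Apply (2.1) to $F$ and compare leading terms using Lemma 5.2. This gives
$$\pi_{[f,g]}=V_f\pi_g-V_g\pi_f.\tag{5.3}$$
The identity also holds when $f$ or $g$ is constant, since $V_1=0$ and $V_fu_0=0$.

Simultaneous translation of the $h_i$ corresponds to the derivation $\mathcal E=\sum_jju_{j-1}\partial/\partial u_j$. The map $h\mapsto-h$ corresponds to the automorphism $\iota(u_j)=(-1)^ju_j$. Both symmetries preserve $F$ up to sign, so (5.2) gives
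$$\mathcal E\pi_{x^my^n}=m\,\pi_{x^my^n},\qquad\iota\,\pi_{x^my^n}=\pi_{x^{-m}y^{-n}}.\tag{5.4}$$

Lastly,
$$\mathrm{Res}\,\eta^2dw=0.\tag{5.5}$$
Indeed, $(\nabla G_0)^2$ is regular, and $\mathrm{Res}\,\eta_S\nabla G_0\,dw=\mathcal EG_0=0$. Integration by parts turns each coefficient of $\eta_S^2$ into a multiple of $(S^{(r)})^2$ or of $S^{(r)}S^{(r+1)}$, with $r\ge1$. The first is even and the second is a derivative, so neither has a residue.

### 5.3 Indecomposable series

Call a homogeneous element of $\mathcal A$ *decomposable* if it is a **finite** sum of products of two homogeneous elements of positive degree. Let $\mathcal D\subset\mathcal A$ be the space of series whose homogeneous components are all decomposable. In the rest of Section 5 we assume $\Delta_K\neq1$.

By Lemma 5.1, the linear part of $\eta$ is
$$\eta_1=\sum_j\frac{(-1)^j}{j!}u_j\,\omega^{(j)}(w),\qquad\omega(w)=\frac d{dw}\log\frac{\sinh(w/2)}{\Delta_K(e^w)}.$$
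The function $\omega$ is odd and meromorphic, with simple poles. Its residue is $1$ at the points of $2\pi i\mathbb Z$ and negative at all other poles.

**Lemma 5.3.** *For $k\ge2$ the form $\mathrm{Res}\,\eta_1^{k+1}dw$ is not decomposable.*

*Proof.* Choose $\zeta$ with $\Delta_K(e^\zeta)=0$. Let $\varepsilon<0$ and $\varepsilon'$ be the residues of $\omega$ at $\zeta$ and $2\zeta$. Since $\Delta_K(\pm1)$ is odd, $e^{2\zeta}\neq1$, and so $\varepsilon'\le0$.

Let $\mathcal W$ be the linear span of $\omega$ and its derivatives. Every $\psi\in\mathcal W$ has the following property:
$$\psi(\zeta+w)-\varepsilon\psi(w)\ \text{ is holomorphic at }w=0.\tag{5.6}$$

As $u$ runs over finitely supported sequences, $\eta_1$ runs over $\mathcal W$. The polarization of our form is
$$Q(\omega_0,\dots,\omega_k)=\mathrm{Res}\,\omega_0\cdots\omega_k\,dw,\qquad\omega_j\in\mathcal W .$$
Suppose the form is decomposable. Then $Q$ is a finite sum of products of two multilinear forms in complementary nonempty sets of arguments. In each product, one factor does not involve $\omega_0$.

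We choose nonzero $\omega_1,\dots,\omega_k$ successively so that all these factors vanish. At step $j$ we require the vanishing of those whose last argument is $\omega_j$. This imposes finitely many linear conditions, so $\omega_j$ can be chosen with a pole at $0$ of arbitrarily large order $d_j$.

Once $\omega_1$ is chosen, put
$$\theta(w)=\varepsilon^{k-1}\omega_1(\zeta+w)-\varepsilon\,\omega_1(w).$$
This function is not identically zero. Otherwise the poles of order $d_1$ at $w=0$ would give $\varepsilon^{k-1}=1$, and those at $w=\zeta$ would then give $\varepsilon'=\varepsilon^2>0$. Fix a positive integer $d>d_1+\mathrm{ord}_0\,\theta$, and choose $d_2,\dots,d_k\ge d$.

Let $\Pi=\omega_1\cdots\omega_k$. By construction $\mathrm{Res}\,\omega^{(j)}\Pi\,dw=0$ for all $j\ge 0$. By Taylor expansion, the integral of $\Pi(w)\omega(w-v)$ over a small circle about $0$ vanishes for all small $v$. The poles inside the circle are $0$ and $v$, and $\omega$ is odd. Therefore
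$$\Pi(v)=\mathrm{Res}\,\Pi(w)\,\omega(v-w)\,dw.$$
The right side is a finite combination of $\omega(v)$ and its derivatives, so $\Pi\in\mathcal W$.

On the other hand, (5.6) gives $\omega_j(\zeta+w)=\varepsilon\omega_j(w)(1+O(w^d))$ for $j\geq2$. Hence
$$\Pi(\zeta+w)-\varepsilon\Pi(w)=\omega_2(w)\cdots\omega_k(w)\big(\theta(w)+O(w^{d-d_1})\big).$$
The order of the right side at $0$ is at most $\mathrm{ord}_0\,\theta-d<0$. This contradicts (5.6) for $\Pi$. ∎

**Proposition 5.4.** *If $f\in\mathbb C[x^{\pm1},y^{\pm1}]$ is nonzero, then $\pi_f\notin\mathcal D$.*

*Proof.* Let $\mathfrak h=\{f:\pi_f\in\mathcal D\}$. The homogeneous components of $V_f$ are derivations of nonnegative degree, so $V_f$ preserves $\mathcal D$. By (5.3), $\mathfrak h$ is a Lie subalgebra. The maps $\mathcal E$ and $\iota$ also preserve $\mathcal D$. By (5.4), $\mathfrak h$ is spanned by elements $x^mg(y)$ and is invariant under $(x,y)\mapsto(x^{-1},y^{-1})$.

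Suppose $x^mg(y)\in\mathfrak h$ with $g\ne0$. The linear part of $\pi_{x^mg}$ is $g(1)\sum_jm^ju_j/j!$. A decomposable linear form is zero, so $g(1)=0$.

Consider first $m=0$. The function $g(e^{-s})$ is periodic and nonzero, so it is not a multiple of $s$. Thus
$$g(e^{-s})=\gamma s+\gamma's^k+O(s^{k+1}),\qquad k\ge2,\ \gamma'\ne0.$$
By (5.5), the term $\gamma s$ does not contribute to $\pi_g$. So the component of $\pi_g$ in degree $k+1$ is $\frac{\gamma'}{k+1}\mathrm{Res}\,\eta_1^{k+1}dw$. This contradicts Lemma 5.3.

If $m\neq0$, then $\mathfrak h$ contains
$$[x^mg(y),x^{-m}g(y^{-1})]=m\,y\frac d{dy}\big(g(y)g(y^{-1})\big).$$
The product $g(y)g(y^{-1})$ is nonzero and vanishes at $y=1$, so it is not constant. We have found a nonzero element of $\mathfrak h$ with $m=0$, which was just excluded. ∎

### 5.4 Proof of Theorem 2.2

We use the following theorem of Erman, Sam and Snowden [ESS]: the graded ring of series of bounded degree in $\mathcal A$ is a polynomial ring on an infinite set of homogeneous generators.

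**Lemma 5.5.** *Let $f_1,\dots,f_r$ be linearly independent Laurent polynomials. Then $\Phi(\pi_{f_1},\dots,\pi_{f_r})\neq0$ for every nonzero formal power series $\Phi$.*

*Proof.* Write each homogeneous component of each $\pi_{f_i}$ as a polynomial in the generators. A series without constant term lies in $\mathcal D$ exactly when it has no term that is linear in the generators. By Proposition 5.4, the parts of the $\pi_{f_i}$ that are linear in the generators are linearly independent.

They remain independent when all but a suitable finite set of generators are set to zero. This substitution is a homomorphism from $\mathcal A$ to a power series ring in finitely many variables, continuous for the degree filtration. The images of the $\pi_{f_i}$ have independent differentials at the origin. They are therefore part of a system of formal coordinates, and the lemma follows. ∎

**Proposition 5.6.** *Let $A\in\mathrm{Sk}(T^2)$ have coefficients in $\mathbb Q[q,a]$ with respect to a PBW basis. If $AF=0$ at $a=q^N$ for all $N$, then $A=0$.*

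*Proof.* Suppose $A=\sum_\sigma c_\sigma(q,a)P_\sigma\neq0$, where the $P_\sigma$ are distinct ordered monomials with $|\sigma|$ factors. Lemma 5.2 gives
$$\sum_\sigma\hbar^{-|\sigma|}c_\sigma(e^{\hbar/2},e^{u_0/2})\,\mathcal P_\sigma1=0 .$$
Multiply by a power of $\hbar$ so that the coefficients lie in $\mathbb C[[\hbar,u_0]]$ and are not all divisible by $\hbar$. Modulo $\hbar$, the series $\mathcal P_\sigma1$ is the corresponding monomial in the $\pi_{x^my^n}$. Setting $\hbar=0$ therefore gives a nontrivial power series relation among $u_0=\pi_1$ and finitely many $\pi_{x^my^n}$. This contradicts Lemma 5.5. ∎

Now suppose $AZ_K=0$ with $A\ne0$. An automorphism $P_{m,n}\mapsto a^{\pm n}P_{m,n}$ removes the factors $a^{|\lambda|}$ from $Z_K$. Clear denominators, divide by the largest possible power of $b-a$, and set $b=a$. This gives a nonzero operator $A'$ over $\mathbb Q[q,a]$ that annihilates $\sum_\lambda H_{K;\lambda}W_\lambda$ in every rank $N$, with $a=q^N$.

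Take $\lambda$ with $\lambda_N$ and all $\lambda_i-\lambda_{i+1}$ large compared with the shifts in $A'$. Then all shifted weights are still partitions, so $(A'F)(\hbar\ell)=0$. Each power of $\hbar$ in $A'F$ has a coefficient that is polynomial in $\ell$, and these $\ell$ are Zariski dense. Hence $A'F=0$, contradicting Proposition 5.6. ∎

## 6 Link complements

In this section we prove Theorem 2.4.

### 6.1 Knots with nontrivial Alexander polynomial

Suppose that a skein element $A$ in a collar of the boundary vanishes in the complement of $K$. Then $K$ colored by $A\cdot W_\lambda$ evaluates to zero for every $\lambda$. Clear denominators and specialize to rank $N$.

By (3.1) and (5.2), the transpose of $P_{m,n}$ acts on $F$ as $P_{m,-n}$. As in Section 5.4, we get $A^*F=0$, where $*$ is the anti-automorphism $P_{m,n}\mapsto P_{m,-n}$. Proposition 5.6 gives $A=0$.

### 6.2 Hyperbolic links

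We use the integrability theorem of Kalfagianni and Lin [KL, Theorem 3.1.2]. Let $Y$ be a hyperbolic rational homology sphere. Let $f$ be an invariant of links in $Y$ with one double point, with values in a $\mathbb C$-algebra. Suppose that $f$ vanishes on kinks and that
$$f(L_{\times+})-f(L_{\times-})=f(L_{+\times})-f(L_{-\times})$$
for every link with two double points. Then $f(L_\times)=J(L_+)-J(L_-)$ for some link invariant $J$.

The next lemma is the construction of [KL, Section 4], in the form we need.

**Lemma 6.1.** *Let $q=e^{\hbar/2}$ and $a=q^N$. Let $J_0$ be a complex function on finite multisets of nontrivial free homotopy classes in $Y$. There is a $\mathbb C[[\hbar]]$-valued invariant of framed links in $Y$ that satisfies the framed skein relations and equals $J_0$ modulo $\hbar$ on links without contractible components.*

*Proof.* Put $\alpha=a^{-2}-1$, $\beta=a^{-1}\{1\}$ and $[N]=\{N\}/\{1\}$. We construct, modulo successive powers of $\hbar$, an unframed invariant with
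$$J(L_+)-J(L_-)=\alpha J(L_-)+\beta J(L_0),\qquad J(L\sqcup U)=[N]J(L).\tag{6.1}$$
Modulo $\hbar$, take $J_0$ times a factor $N$ for each contractible component.

Suppose $J$ is given modulo $\hbar^k$. Since $\hbar$ divides $\alpha$ and $\beta$, the expression $f(L_\times)=\alpha J(L_-)+\beta J(L_0)$ is defined modulo $\hbar^{k+1}$. It vanishes on kinks, because $\alpha+\beta[N]=0$. Both sides of the condition on two double points equal
$$\alpha^2J(L_{--})+\alpha\beta\big(J(L_{-0})+J(L_{0-})\big)+\beta^2J(L_{00}).$$
So $f$ integrates, with one free constant for each homotopy class of links.

Choose the constants, by induction on the number of components, so that the result lifts $J$ and the second equation in (6.1) holds for one $L$ in each class. It then holds for all $L$, since the difference of its two sides is unaffected by crossing changes.

Finally, multiply $J(L)$ by $a^{\mathrm{lk}(L,L')}$, where $L'$ is the framing push-off and $\mathrm{lk}$ is the rational linking number. ∎

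Let $L$ be hyperbolic and suppose $A\cdot\emptyset=0$ with $A\neq0$. This equation involves finitely many skein relations. So we can specialize $a=q^N$, with $N$ large, keeping $A\ne0$. Rescale $A$ so that its PBW coefficients are regular at $\hbar=0$ and do not all vanish there.

Let $Y$ be obtained by $p$-surgery on every component of $L$. For large $p$ the linking matrix is invertible, so $Y$ is a rational homology sphere. By Thurston's Dehn surgery theorem [T], $Y$ is hyperbolic for large $p$, and the surgery cores are disjoint simple closed geodesics. Their nonzero powers thus represent distinct nontrivial free homotopy classes.

The class $(m,n)$ on a boundary torus maps to the $(m-pn)$-th power of the core. For large $p$, the finitely many generators that occur in $A$ therefore map to distinct nontrivial classes.

By its definition [MS], $P_{m,n}$ is a combination of knots in the class $(m,n)$ whose coefficients are regular at $q=1$ and sum to $1$ there. Hence an invariant from Lemma 6.1 takes a PBW monomial in $A$, modulo $\hbar$, to the value of $J_0$ on the corresponding multiset. Distinct monomials give distinct multisets.

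Choose a monomial whose coefficient is nonzero at $\hbar=0$, and let $J_0$ be the indicator function of its multiset. The resulting invariant is nonzero on $A$. This contradicts $A\cdot\emptyset=0$ and completes the proof of Theorem 2.4. ∎

## 7 Basic curves for the Hopf link

In this section we prove Theorem 2.5. We regard $\Gamma$ as the antiparallel cable of an unknot with framing $+1$. The use of the colors $W_{\alpha,\bar\beta}$ for antiparallel cables follows [HM, Ma].

Koike's product formula [Ko], see [ELN, Section 8.2], reads
$$W_{\lambda,\emptyset}W_{\emptyset,\bar\mu}=\sum_{\nu,\alpha,\beta}c^\lambda_{\nu\alpha}c^\mu_{\nu\beta}W_{\alpha,\bar\beta},$$
where $c^\lambda_{\nu\alpha}$ are Littlewood–Richardson coefficients. Put $\Psi[\xi]=\sum_\nu\xi^{|\nu|}W_\nu\otimes W_\nu$. In the skein of three solid tori we get
$$\sum_{\lambda,\mu}W_{\lambda,\emptyset}W_{\emptyset,\bar\mu}\otimes(W_\lambda\otimes W_\mu)=\sum_{\alpha,\beta}W_{\alpha,\bar\beta}\otimes\big(\Psi[1]\cdot (W_\alpha\otimes W_\beta)\big).\tag{7.1}$$

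First embed the first solid torus as an unknot with framing $0$, and rescale each box in the other two factors by $a$. This gives
$$Z_U\otimes Z_U=\Psi[a^2]\cdot D,\qquad D=\sum_{\alpha,\beta}a^{|\alpha|+|\beta|}d_{\alpha\beta}(a)\,W_\alpha\otimes W_\beta .$$
By the Cauchy identities, $\Psi[a^2]^{-1}=\sum_\mu(-a^2)^{|\mu|}W_\mu\otimes W_{\mu^t}$. So $D$ is the expression in square brackets in Theorem 2.5.

Next embed it as an unknot with framing $+1$. A unit of framing multiplies $W_{\alpha,\bar\beta}$ by the ribbon eigenvalue $a^{|\alpha|+|\beta|}q^{\kappa(\alpha)+\kappa(\beta)}$. The two antiparallel strands form the negative Hopf link, with framing $+1$ on each component. Thus (7.1) becomes
$$\Theta Z_\Gamma=\Psi[1]\cdot\Theta D.$$
Since $\Psi[1]=\Theta\sum_\nu q^{-2\kappa(\nu)}W_\nu\otimes W_\nu$, this is the stated formula. ∎

## References

Numbered statements in [ELN] and [KL] refer to the arXiv versions.

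- [ADKMV] M. Aganagic, R. Dijkgraaf, A. Klemm, M. Mariño, C. Vafa, *Topological strings and integrable hierarchies*, Commun. Math. Phys. 261 (2006).
- [BG] D. Bar-Natan, S. Garoufalidis, *On the Melvin–Morton–Rozansky conjecture*, Invent. Math. 125 (1996).
- [BGRT] D. Bar-Natan, S. Garoufalidis, L. Rozansky, D. Thurston, *Wheels, wheeling, and the Kontsevich integral of the unknot*, Israel J. Math. 119 (2000).
- [CEL] S. Chauhan, T. Ekholm, P. Longhi, *Open strings on knot complements*, arXiv:2601.22922.
- [ELN] T. Ekholm, P. Longhi, L. Nakamura, *The worldsheet skein D-module and basic curves on Lagrangian fillings of the Hopf link conormal*, Commun. Math. Phys. 407 (2026), arXiv:2407.09836.
- [ELS] T. Ekholm, P. Longhi, V. Shende, *The skein valued mirror of the topological vertex*, arXiv:2412.15454.
- [ES1] T. Ekholm, V. Shende, *Skeins on branes*, arXiv:1901.08027, and *Colored HOMFLYPT counts holomorphic curves*, arXiv:2101.00619.
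- [ES2] T. Ekholm, V. Shende, *Skein recursion for holomorphic curves and invariants of the unknot*, arXiv:2012.15366.
- [ESS] D. Erman, S. Sam, A. Snowden, *Big polynomial rings and Stillman's conjecture*, Invent. Math. 218 (2019), arXiv:1801.09852.
- [FGL] C. Frohman, R. Gelca, W. LoFaro, *The A-polynomial from the noncommutative viewpoint*, Trans. Amer. Math. Soc. 354 (2002).
- [GLL] S. Garoufalidis, A. Lauda, T. Lê, *The colored HOMFLYPT function is q-holonomic*, Duke Math. J. 167 (2018).
- [HM] R. Hadji, H. Morton, *A basis for the full Homfly skein of the annulus*, Math. Proc. Cambridge Philos. Soc. 141 (2006).
- [HS] M. Hu, V. Shende, *Skein-valued mirror curves for toric CY3 strips*, arXiv:2512.07762.
- [JS] A. Jevicki, B. Sakita, *The quantum collective field method and its application to the planar limit*, Nucl. Phys. B 165 (1980).
- [KL] E. Kalfagianni, X.-S. Lin, *The HOMFLY polynomial for links in rational homology 3-spheres*, Topology 38 (1999), arXiv:q-alg/9509010.
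- [Ko] K. Koike, *On the decomposition of tensor products of the representations of the classical groups*, Adv. Math. 74 (1989).
- [LM] T. Le, J. Murakami, *The universal Vassiliev–Kontsevich invariant for framed oriented links*, Compositio Math. 102 (1996).
- [Ma] M. Mariño, *String theory and the Kauffman polynomial*, Commun. Math. Phys. 298 (2010).
- [MS] H. Morton, P. Samuelson, *The HOMFLYPT skein algebra of the torus and the elliptic Hall algebra*, Duke Math. J. 166 (2017).
- [N] L. Nakamura, *Recursion relations and BPS-expansions in the HOMFLY-PT skein of the solid torus*, Quantum Topol. (2026), arXiv:2401.10730.
- [SV] A. Sergeev, A. Veselov, *Deformed Macdonald–Ruijsenaars operators and super Macdonald polynomials*, Commun. Math. Phys. 288 (2009).
- [T] W. Thurston, *The geometry and topology of three-manifolds*, Princeton lecture notes.
- [WZ] B. Webster, M. Zaimi, *Knot contact homology as a planar limit of Chern–Simons theory*, arXiv:2602.12404.
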